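\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sg}{\mathbb{S}_2}
\newcommand{\So}{\mathbb{S}_2^1}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gy}{Gy}
\DeclareMathOperator{\Gal}{Gal}

\title[Cohomology of the Morava stabilizer group in all degrees]{Cohomology of the Morava stabilizer group at $n=p=2$ in all internal degrees}
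\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the abelian groups $H^s(\GG_2,\EE_t)$ at the prime $2$ for all $s$ and $t$, extending the computation for $0\le t<12$ of Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska. In their range, the cohomology of $\GG_2$ is that of $\GG_2^1$ tensored with an exterior algebra on $\zeta$. We show that this fails exactly when $t=24n$, $24n+2$ or $24n+4$ with $n\neq0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a closed formula for the continuous cohomology of the height $2$ Morava stabilizer group at the prime $2$, with coefficients in the homotopy groups of Morava $E$-theory.

We follow the notation of \cite{BBGHPS}. Thus $\Sg$ is the automorphism group of the formal group of $y^2+y=x^3$ over $\F_4$, the extended group is $\GG_2=\Sg\rtimes\Gal(\F_4/\F_2)$, and $\EE$ is the corresponding Lubin--Tate theory. The groups $H^s(\GG_2,\EE_t)$ form the $E_2$-page of a spectral sequence converging to $\pi_{t-s}L_{K(2)}S^0$ \cite{DH}. Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska \cite{BBGHPS} computed them for $0\le t<12$ and posed the case of arbitrary $t$ as an open problem. We determine these groups in all the remaining degrees.

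The groups vanish for odd $t$, so we write $t=2w$ and call $w$ the \emph{weight}. The weights $0,1,2$ are exceptional and lie in the range of \cite{BBGHPS}, so assume $w\ne0,1,2$. Let $\ord$ be the $2$-adic valuation, with $\ord(0)=\infty$, and let $\ow\in\{0,\dots,11\}$ be the residue of $w$ modulo $12$. Put $\iota=1$ if $w>0$ and $\iota=0$ otherwise, and set
\begin{align*}
N&=\#\{n\ne0 \mid 0<12n-w\le 6\cdot2^{\ord(n)}\},\\
N'&=\#\{n\in\Z \mid 0\le w-12n\le 6\cdot2^{\ord(n)}+2\},\\
U_w(\tau)&=\iota+(\iota+N)\tau+N'\tau^2 .
\end{align*}
Define $V_w(\tau)$ by the following table.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\ow&V_w&\ow&V_w\\ \hline
0&\tau^2+\tau^3-\tau^5&3,7,11&0\\
1&-\tau^5-\tau^6&4,5,8&\tau+\tau^2+\tau^4+\tau^5\\
2&\tau+\tau^4-\tau^6&6,9,10&\tau^2+\tau^3+\tau^5+\tau^6
\end{array}
\]
For $m>3$, let $a(m)$ be the integer $a\geq0$ with $3\cdot2^a<m\le6\cdot2^a$. If $w$ is even, call $n\in\Z$ \emph{admissible} if $m=12n-w$ satisfies $0<m\le6\cdot2^{\ord(n)}$. For admissible $n$ with $m\ge4$, put
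\[
o_n=\min\{\ord(n)+1-a(m),\ \ord(w)+2\},\qquad o_n'=o_n+a(m)-a(m+3).
\]
If $m=2$, put $o_n=3$ and $o_n'=0$.

\begin{thm}\label{thm:main}
Let $w\neq0,1,2$. The group $H^s(\GG_2,\EE_{2w})$ is finite, and its number of cyclic summands is the coefficient of $\tau^s$ in
\[
\tau\left(\frac{1+\tau}{1-\tau}\,U_w(\tau)+\frac{V_w(\tau)}{1-\tau^4}\right).
\]
If $w$ is odd, all the summands have order $2$. If $w$ is even, the summands of order greater than $2$ are the entries of order greater than $2$ in the following table, where $i$ runs over the positive integers.
\[
\begin{array}{l|l|l}
\text{condition}&\text{summand}&\text{degrees }s\\ \hline
w>0&\Z/2^{\ord(w)+2}&1,\ 2\\
\text{each admissible }n\neq0&\Z/2^{o_n}&2,\ 3\\
\text{each admissible }n&\Z/2^{o_n'}&3,\ 4\\ \hline
\ow=0&\Z/2^{\ord(w)+1}&3\\
&\Z/2^{\ord(w)+2}&4\\
&\Z/4&4i,\ 4i+1,\ 4i+3\\
&\Z/8&4i+4\\ \hline
\ow=2&\Z/4&4i,\ 4i+1,\ 4i+2\\
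&\Z/8&4i+1
\end{array}
\]
\end{thm}

For example, if $t=24$, then $N=1$, $N'=2$, and the groups for $s=1,\dots,5$ are
\[
\Z/16,\quad \Z/16\oplus(\Z/2)^3,\quad \Z/8\oplus(\Z/2)^8,\quad \Z/16\oplus\Z/4\oplus(\Z/2)^9,\quad \Z/4\oplus(\Z/2)^9 .
\]

Our second result concerns the subgroup $\GG_2^1$ and the class $\zeta$ recalled below. The splitting found in \cite{BBGHPS} does not hold in all degrees.

\begin{thm}\label{thm:split}
If $t=24n$, $24n+2$ or $24n+4$ with $n\ne0$, then $\GG_2/\GG_2^1\cong\Z_2$ acts non-trivially on $H^*(\GG_2^1,\EE_t)$. For every other $t$ the action is trivial, and there is an additive isomorphism
\[H^*(\GG_2,\EE_t)\cong H^*(\GG_2^1,\EE_t)\otimes E(\zeta).\]
\end{thm}

We do not determine the full ring structure, and we do not extend the computation of $d_3$-differentials in \cite{BBGHPS}.

The closest earlier work in all degrees is that of Shimomura \cite{Shi99} and Shimomura--Wang \cite{SW}, who computed the Adams--Novikov $E_2$-terms of $L_2V(0)$ and $L_2S^0$ by the chromatic spectral sequence. As noted in \cite{BBGHPS}, information about our groups can be extracted from theirs. We do not use those papers and have not carried out that translation. The orders $2^{o_n}$ are those of the divided $\beta$-family, found by Shimomura \cite{Shi81} following Miller--Ravenel--Wilson \cite{MRW}. The idea of representing that family by modular forms is due to Behrens \cite{Beh}; see \cite{BO} for $p=2$. For large primes, see \cite{SY} and, modulo $p$, the recent account \cite{PV}. Our main inputs are Beaudry's mod $2$ computation \cite{Bea17} and results of \cite{BGH,BBGHPS}.

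\subsection{Subgroups and cohomology classes}
Let $\W=W(\F_4)$, and let $\omega\in\W$ be a primitive cube root of unity. The determinant $\Sg\to\Z_2^\times$ gives homomorphisms
\[\zeta\colon\Sg\to\Z_2^\times/(\pm1)\cong\Z_2,\qquad \chi\colon\Sg\to(\Z/4)^\times\cong\Z/2 .\]
The kernel of $\zeta$ is $\So$, and $\GG_2^1=\So\rtimes\Gal(\F_4/\F_2)$. The elements $\pi=1+2\omega$ and $\alpha=(1-2\omega)/\sqrt{-7}$ of $\W^\times\subseteq\Sg$ have determinants $3$ and $-1$. Let $G_{24}=Q_8\rtimes C_3$ be the automorphism group of the curve, $C_6=(\pm1)\times C_3$, and $G_{24}'=\pi G_{24}\pi^{-1}$.

By \cite{Bea15}, $\Sg$ is topologically generated by $G_{24}$, $\alpha$ and $\pi$. There is a retraction $\Sg\to G_{24}$ with torsion free kernel. Inflating the generator of $H^4(G_{24},\Z_2)\cong\Z/8$ gives a class $k\in H^4(\Sg,\Z_2)$.

Write $P=\pi-1$. For each of our coefficient modules $M$ there is an exact sequence
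\begin{equation}\label{eq:zeta}
0\to H^{s-1}(\So,M)/P\xrightarrow{\ \zeta\ }H^s(\Sg,M)\to\ker\big(P\mid H^s(\So,M)\big)\to0 .
\end{equation}

\subsection{Strategy and organization of the paper}
Section~\ref{sec:mod2} recalls the mod $2$ cohomology of $\So$. In Section~\ref{sec:tech} we estimate the action of $\Sg$ on the modular forms $\Delta$, $c_4$ and $c_6$. Cup products of the resulting cocycles give most of the higher $2$-torsion, and in Section~\ref{sec:S21} we use them to compute $H^*(\So,\EE_*)$. This requires no integral information about the middle map of the duality resolution. Section~\ref{sec:action} determines the action of $\pi$ and solves the extension problem \eqref{eq:zeta}. We pass to $\GG_2$ in Section~\ref{sec:gal}.

\section{The Algebraic Duality Spectral Sequence for $\EE_*/2$}\label{sec:mod2}

\subsection{Conventions}
We have $\EE_*=\W[\![u_1]\!][u^{\pm1}]$ with $u\in\EE_{-2}$. Put
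\[v_1=u_1u^{-1},\qquad v_2=u^{-3},\qquad j_0=u_1^3,\qquad \KK_*=\EE_*/(2,v_1).\]
We write $\doteq$ for equality up to a unit of $\W$. Let $\partial_o$ be the connecting map from cohomology with coefficients in $\EE_*/2^o$ to integral cohomology. Put $\partial=\partial_1$, and let $\beta$ be its reduction modulo $2$. Then $\eta\doteq\partial(v_1)$ and $\nu\doteq\partial_2(v_1^2)$. We have $\eta\nu=0$, and $v_1\nu=0$ modulo $2$.

If $c$ is a class with coefficients in $\EE_*/(2,v_1^m)$, then $\delta(c/v_1^m)$ denotes its image under the connecting map to the cohomology of $\EE_*/2$. A congruence of mod $2$ classes modulo $v_1^m$ means equality in the cohomology of $\EE_*/(2,v_1^m)$.

The ideal $(4,v_1^2)$ is invariant, so $\beta$ also acts on the cohomology of $\EE_*/(2,v_1^2)$. Since $v_2$ is invariant modulo $(2,v_1)$, its square is invariant modulo $(4,2v_1,v_1^2)$. Its fourth power is invariant modulo $(4,v_1^2)$ and modulo $(2,v_1^4)$.

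\subsection{The cohomology of $G_{24}$ and $C_6$}
The following facts are collected in \cite[\S2]{BBGHPS}. The elements
\[c_4=9u_1u^{-4}(j_0+8),\qquad c_6=27u^{-6}(j_0^2-20j_0-8),\qquad\Delta=27u^{-12}(j_0-1)^3\]
are $G_{24}$-invariant, $c_4^3-c_6^2=1728\Delta$, and $j=c_4^3/\Delta$.

The ring $H^*(C_6,\EE_*/2)$ is polynomial over the invariants on a class $h$ of degree $1$, with $\eta=v_1h$ and $k=h^4$. If $f$ is an invariant of weight $w$, then $\beta(fh^q)=(w+q)fh^{q+1}$.

The invariants of $G_{24}$ modulo $2$ are $\F_4[\![j]\!][v_1,\Delta^{\pm1}]/(v_1^{12}-j\Delta)$. The cohomology $H^*(G_{24},\EE_*/2)$ is the sum of the free module over these on the classes $k^i\eta^q$, $0\le q\le3$, and the $v_1$-power torsion $\mathcal T$. Over $\F_4[k,\Delta^{\pm1}]$, the module $\mathcal T$ has the following basis, with weights in parentheses:
\[
\begin{array}{ll}
\text{degree }1:&\nu\ (2),\quad x\ (4),\quad v_1x\ (5),\quad y\ (8);\\
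\text{degree }2:&\nu^2\ (4),\quad \eta x\ (5),\quad \nu x=v_1\eta x\ (6),\quad x^2\ (8),\quad v_1x^2\ (9),\quad \nu y\ (10);\\
\text{degree }3:&\nu^3\ (6),\quad \eta x^2\ (9),\quad \nu x^2\ (10),\quad x^3\ (12).
\end{array}
\]
Here $\beta x=\nu^2$, $\beta y=x^2$ and $\partial(x^3)=4k\Delta$. Integrally,
\begin{align*}
H^{4i+1}(G_{24},\EE_{24n+4})&=\W/4\{k^i\nu\Delta^n\},\\
H^{4i+4}(G_{24},\EE_{24n})&=\W[\![j]\!]/(8,2j)\{k^{i+1}\Delta^n\}
\end{align*}
for $i\ge0$. On $\Sg$ we have the classes
\[\nu_n=\delta(v_2^{4n+1}/v_1),\qquad x_n=\delta(v_2^{4n+2}/v_1^2),\qquad y_n=\delta(v_2^{4n+3}/v_1).\]
The powers of $v_2$ here do not lift to $G_{24}$-invariants. So these classes restrict to non-zero multiples of $\nu\Delta^n$, $x\Delta^n$ and $y\Delta^n$.

\subsection{The spectral sequence}
The duality resolution \cite{Bea15} gives the algebraic duality spectral sequence (ADSS)
\[E_1^{p,q}=H^q(F_p,M)\Longrightarrow H^{p+q}(\So,M),\qquad (F_0,F_1,F_2,F_3)=(G_{24},C_6,C_6,G_{24}').\]
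It is a module over the cohomology of $\So$, acting through restriction. The resolution consists of modules over $P\So=\So/(\pm1)$ (see also \cite{BBH}). Hence there is an ADSS for $P\So$, compatible with inflation.

Let $\Gy\colon H^q(G_{24}',M)\to H^{q+3}(\So,M)$ be the edge map of the last column, and put $e=\Gy(1)$. We call the subspace $\bigoplus_pE_\infty^{p,0}$ of the cohomology \emph{row zero}.

\begin{thm}[{\cite[Theorem 1.2.1]{Bea17}; see \cite[\S3]{BBGHPS}}]\label{thm:Bea}
The ADSS for $\EE_*/2$ collapses at $E_2$. The four terms $E_1^{p,0}$ have topological $\F_4[v_1]$-bases $\Delta_n$, $b_i$, $\ob_i$ and $\oD_n$, congruent modulo $v_1$ to $v_2^{4n}$, $v_2^i$, $v_2^i$ and $v_2^{4n}$. With $r=\ord(n)$, the non-zero differentials on these are
\begin{align*}
d_1\Delta_n&=v_1^{6\cdot2^r}b_{4n-2^{r+1}}&&(n\ne0),\\
d_1b_{4n+1}&=v_1^{6\cdot2^r}\ob_{4n+1-2^{r+1}}&&(n\ne0),\\
d_1b_{4n-2^a}&=v_1^{3\cdot2^a}\ob_{4n-2^{a+1}}&&(0\le a\le r),\\
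d_1\ob_{4n+1-2^a}&=v_1^{3\cdot2^a+3}\oD_{n-2^{a-1}}&&(1\le a\le r).
\end{align*}
The complex $E_1^{\bullet,q}$ is the sum of two copies of $\mathcal T^q$, in columns $0$ and $3$, and a $v_1$-torsion free complex. The latter is $h^q$ times the subcomplex of $E_1^{\bullet,0}$ obtained by multiplying both outer terms by $v_1^{\bar q}$, where $\bar q\in\{0,1,2,3\}$ is the residue of $q$ modulo $4$.
\end{thm}

We fix integral lifts of the $\oD_n$ to $H^0(G_{24}',\EE_{24n})$. We also use the following results.

\begin{thm}\label{thm:low}
\begin{enumerate}
\item[(a)] \cite[Theorem 8.2.5]{BGH}, \cite[\S3]{BBGHPS}. Let $\sigma$ generate $H^1(\So,\EE_8)$. Then
\[v_1^{-1}H^*(\So,\EE_*/2)=\F_4[v_1^{\pm1},\eta,\sigma,\chi]/(\sigma^2,\chi^3),\]
and the ADSS filtration is by powers of $(\sigma,\chi)$. The classes $\chi$ and $\chi^2$ are detected by $b_0$ and $\ob_0$, and $\sigma\chi^2\doteq v_1^4e$.
\item[(b)] \cite[\S6]{BBGHPS}. For $0\le w\le5$, the restriction $H^*(\Sg,\EE_{2w})\to H^*(\So,\EE_{2w})$ is split surjective. So $P=0$ in these weights, integrally and modulo $2$.
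\item[(c)] \cite{BGH}. The map $H^*(\Sg,\W)\to H^*(\Sg,\EE_0)$ is an isomorphism. Thus $e$ extends to a class $e\in H^3(\Sg,\W)$.
\item[(d)] \cite[\S4]{BBGHPS}. We have $H^2(\So,\EE_8)\cong\F_4^3$ and $2H^3(\So,\EE_8)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:dim}
For $w\ne0,1,2$, the Poincar\'e series of $H^*(\So,\EE_{2w}/2)$ is
\[\mathcal P_w(\tau)=\frac{1+\tau}{1-\tau}U_w+\frac{V_w+R_w}{1-\tau^4},\]
where $R_w=\tau^3$, $\tau^3+\tau^4$, $\tau^4$ for $\ow=0,1,2$ respectively, and $R_w=0$ otherwise.
\end{cor}

\begin{proof}
In row zero, the columns $0$, $1$ and $3$ have dimensions $\iota$, $2\iota+N$ and $N'$. The complex $E_1^{\bullet,0}/v_1$ has Euler characteristic zero in each weight. So the Euler characteristic of row zero is independent of $w$, and it is zero for $w=0$. Hence row zero contributes $(1+\tau)U_w$.

Write $w=12n+\ow$. If $\bar q\le\ow$, the torsion free complex of row $q$ is isomorphic to that of row zero. If $\bar q>\ow$, its cohomology gains $h^qd_1(v_1^{\ow}\Delta^n)$ in column $1$ and loses $v_1^{\ow}\oD_n$ in column $3$. Let $\mathcal T_w(\tau)$ be the Poincar\'e polynomial of $\mathcal T/k$ in weight $w$. The table for $\mathcal T$ gives
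\[(1+\tau^3)\mathcal T_w+(\tau-\tau^3)\sum_{\ow<q\le3}\tau^q=V_w+R_w .\qedhere\]
\end{proof}

\begin{lem}\label{lem:K}
\begin{enumerate}
\item[(a)] If $3\nmid w$, then $H^s(\So,\KK_{2w})\cong H^s(G_{24},\KK_{2w})$ for $s\le3$. Up to powers of $v_2$, these groups are spanned by $0,\eta,\nu^2,0$ if $w\equiv1$, and by $0,\nu,\eta^2,0$ if $w\equiv2 \pmod 3$. The action of $\pi$ on them is trivial. If $w\equiv1$, then $H^4(\So,\KK_{2w})$ is spanned by $\eta e$.
\item[(b)] If $3\mid w$, the ADSS for $\KK_{2w}$ collapses at $E_1$. The map $H^*(\So,\EE_0/2)\to H^*(\So,\KK_0)$ is a filtered isomorphism.
\item[(c)] Let $\xi$ be inflated from a generator of $H^3(G_{24},\F_4)$. Then $\beta\xi=0$, and $\eta^3\doteq v_2\xi$ modulo $v_1$ on $\So$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\KK_*$ is inflated from $G_{24}$, and
\[H^*(G_{24},\KK_*)=\F_4[v_2^{\pm1},k,\eta,\nu]/(\eta\nu,\nu^3-v_2\eta^3).\]
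If $3\nmid w$, then $\KK_{2w}$ has no $C_3$-invariants, so the middle columns and $E_1^{3,0}$ vanish. This proves (a). It also shows that $\eta$ is inflated modulo $v_1$, which gives (c). By Theorem~\ref{thm:Bea}, $E_\infty(\EE_0/2)$ maps bijectively to $E_1(\KK_0)$. Together with $v_2$-periodicity, this gives (b).
\end{proof}

\section{Technical results about the action}\label{sec:tech}

\subsection{Polar parts}
Define a valuation on Laurent series by
\[\val\Big(u^{-w}\sum a_iu_1^i\Big)=\min_i\big(\tfrac32\ord(a_i)+i\big).\]
Let $\AAA_*$ be the completion of $\EE_*[2^{-1},u_1^{-1}]$ for $\val$. An element $g\in\Sg$ multiplies $u$ by a unit of $\EE_0$, and multiplies $v_1$ and $v_2$ by $1$ plus terms of positive valuation. So $\Sg$ acts on $\AAA_*$ and preserves $\val$. It changes a monomial $av_1^iv_2^l$ only by terms of higher valuation.

The quotient of $\AAA_*$ by the power series is the module of polar parts. Let $\QQ_*$ be the submodule of polar parts with coefficients in $\W$. It is torsion free, and $\QQ_*/2^o=\EE_*/(2^o,u_1^\infty)$. We write $\delta$ for the connecting map from $\QQ_*/2^o$ to $\EE_*/2^o$.

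We use normalized continuous inhomogeneous cochains, with differential $d$. Juxtaposition is the cup product, and $\chi$ takes the values $0$ and $1$. A cochain has \emph{leading term} $c/v_1^m$, where $c$ is a cochain in $\KK_*$, if modulo $2$ it equals $c/v_1^m$ plus terms of smaller pole order. A cochain of positive degree is \emph{relative} if it is inflated from the quotient by $(\pm1)$ and vanishes on $G_{24}$.

\subsection{The action on modular forms}

\begin{lem}\label{lem:forms}
\begin{enumerate}
\item[(a)] There is a multiplicative cocycle $\rho\colon\Sg\to\EE_0^\times$, trivial on $G_{24}$, with $g\Delta=\rho_g^2\Delta$ and
\[\rho_g=1+\chi(g)(4+j_0)+(\text{terms of valuation}>3).\]
\item[(b)] The cocycle $\sigma=d(c_4)/16$ takes values in $\EE_8$, and
\[\sigma_g=\chi(g)v_1v_2+(\text{terms of valuation}>1).\]
\item[(c)] The cocycle $d(c_6)/8$ takes values in $\EE_{12}$ and is congruent to $v_1^2\sigma$ modulo $4$.
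\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be $\alpha$ or $\pi$, so that $\chi(g)=1$. Since $g$ commutes with $C_3$, both $t_0=gu/u$ and $gu_1/u_1$ lie in $\W[\![j_0]\!]$. The formulas of \cite[\S6]{Bea17}, recalled in \cite[\S4]{BBGHPS}, give
\[t_0\equiv1+2a_2+j_0\mod(4,2u_1^2,u_1^6),\qquad g(v_1v_2)\equiv-v_1v_2\mod(4,u_1^2),\]
where $a_2$ is a primitive cube root of unity.

(a) Let $C$ be the universal curve over $\EE_0$. Its $2$-torsion lies in its formal group, so $g^*C[2]\cong C[2]$. Hence the discriminants of the two $2$-division cubics differ by a square in the fraction field. As $\EE_0$ is normal, $g\Delta/\Delta=\rho_g^2$ for a unit $\rho_g$, which lies in $\W[\![j_0]\!]$.

Choose the sign so that the constant term of $\rho_g$ is $t_0(0)^{-6}$. This is $5$ modulo $8$. Modulo $(2,j_0^3)$ we have $gj_0\equiv t_0^3j_0\equiv j_0+j_0^2$, so $g\Delta/\Delta\equiv1+j_0^2$. Thus $\rho_g$ has the stated form.

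The ideal $I=\{f\in\EE_0\mid\val(f)\ge3\}$ is invariant and does not contain $2$. The elements $g$ for which $g\Delta/\Delta$ has a square root in $1+I$ form a closed subgroup. It contains $G_{24}$, $\alpha$ and $\pi$, so it is $\Sg$. This root is unique, hence is a continuous cocycle. The part of $\rho_g-1$ of valuation $3$ is a homomorphism in $g$. It agrees with $\chi(g)(4+j_0)$ on the generators, hence everywhere.

(b) The invariance of $c_4$ modulo $16$ is known (see \cite[\S5.2]{Bea17}); here is a short proof. Any change of coordinate on the formal group is induced, modulo degree $5$, by a change of Weierstrass coordinates. The formal group law modulo degree $5$ determines the Weierstrass coefficients $a_1,a_2,a_3$. Finally, $c_4\equiv(a_1^2+4a_2)^2-24a_1a_3$ modulo $16$.

For $g=\alpha,\pi$, the element $gc_4-c_4$ is divisible by $u_1$. Its linear term is $72(g(v_1v_2)-v_1v_2)$ modulo $u_1^2$, which is $16v_1v_2$ modulo $32$. So $\sigma_g$ has the stated form, and we conclude as in (a).

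(c) Since $c_6\equiv27v_1^6$ is invariant modulo $4$, we have $gc_6-c_6=4f$ with $f\in\EE_{12}$. Applying $g-1$ to $c_6^2=c_4^3-1728\Delta$ gives $8f(c_6+2f)\equiv48c_4^2\sigma_g$ modulo $64$. Hence $f=2f'$ and $c_6f'\equiv3c_4^2\sigma_g$ modulo $4$. This says that $f'\equiv v_1^2\sigma_g$ modulo $4$.
\end{proof}

The class of $\sigma$ generates $H^1(\So,\EE_8)$ \cite[\S4]{BBGHPS}, so the notation agrees with Theorem~\ref{thm:low}.

\subsection{Two families of cocycles}
Define relative cocycles with values in $\AAA_{24n}$ by
\[\lambda_n=2^{-\ord(n)-1}d(\Delta^n)\quad(n\ne0),\qquad\lambda_0=\log\rho .\]
By the binomial and logarithmic series,
\[\lambda_n=\Delta^n\sum_{l\ge1}\kappa_l(\rho-1)^l,\qquad\ord(\kappa_l)\ge-\ord(l).\]
Equality holds if $l=2^a$ with $a\le\ord(n)+1$.

\begin{lem}\label{lem:div}
Let $f$ be a cochain in $\AAA_*$ with coefficients in $\W$, with $\val(f)\ge-m$ and with leading term $c/v_1^m$.
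\begin{enumerate}
\item[(a)] We have $\val(\lambda_nf)\ge3-m$, and only the term $l=1$ contributes in valuation $3-m$.
\item[(b)] Suppose that $m>3$ and $a=a(m)\le\ord(n)+1$. Then the polar part of $2^a\lambda_nf$ lies in $\QQ_*$, and has leading term $\chi v_2^{4n-2^a}c/v_1^{m-3\cdot2^a}$.
\item[(c)] Suppose in addition that $m=3\cdot2^a+3$ and $a\ge2$. Modulo $4$, this polar part is $2\chi v_2^{4n-2^{a-1}}c/v_1^{3\cdot2^{a-1}+3}$ plus terms of smaller pole order.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $3l-\frac32\ord(l)>3$ for $l\ge2$.

For (b), put $Z_l=2^a\kappa_l\Delta^n(\rho-1)^lf$. If $\ord(l)<a$, then $Z_l$ is divisible by $2^{a-\ord(l)}$. The term $Z_{2^a}$ is integral and has the stated leading term, since $j_0=v_1^3/v_2$. If $l=2^al'$ with $l'\ge2$, then
\[\val(Z_l)\ge3\cdot2^al'-m-\tfrac32\ord(l').\]
The right side is greater than $3\cdot2^a-m$. It is also at least $3(l'-2)-\frac32\ord(l')\ge-\frac32$. A polar monomial with a non-integral coefficient has valuation at most $-\frac52$. So $Z_l$ has an integral polar part and does not affect the leading term.

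For (c), the terms with $\ord(l)\ge a$ have valuation at least $-3$, so their pole order modulo $4$ is at most $4$. Those with $\ord(l)\le a-2$ vanish modulo $4$. Those with $\ord(l)=a-1$ are even, and have pole order at most $m-3l$ modulo $4$. The largest pole comes from $l=2^{a-1}$.
\end{proof}

For even $m$, define a $G_{24}$-invariant element $f_m\in\AAA_{-2m}$, congruent to $v_1^{-m}$ modulo $2$, by
\[f_m=c_4^{-m/4}\quad(4\mid m),\qquad f_m=c_6c_4^{-(m+6)/4}\quad(4\nmid m).\]
Define relative cocycles
\[\sigma_m=2^{-\ord(m)-2}d(f_m)\quad(m\ne0),\qquad\sigma_0=\tfrac1{16}\log(1+16\sigma/c_4).\]

\begin{lem}\label{lem:fm}
\begin{enumerate}
\item[(a)] The cocycle $\sigma_m$ has coefficients in $\W$, has valuation at least $-m-3$, and is $\sigma/v_1^{m+4}$ modulo $2$. Moreover, $\val(\sigma_0-\chi/j_0)>-3$.
\item[(b)] If $m\ge4$ and $a(m)\le\ord(n)$, the conclusion of Lemma~\ref{lem:div}(b) holds for $f=f_m$, with $c=1$.
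\item[(c)] Let $n\ne0$ and let $Y$ be a cochain in $\EE_*$. The polar part of $d(\Delta^n)Yf_2$ is $8$ times a cochain of pole order at most $2$ modulo $2$. The polar part of $d(\Delta^n)f_{-2}$ is divisible by $16$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\val(c_4^{-1})=-4$ and $\val(\sigma/c_4)\ge-3$. If $4\mid m$, then $\sigma_m$ is a unit times
\[f_m\sum_{l\ge1}\frac{16^{l-1}}{l}\binom{-m/4-1}{l-1}(\sigma/c_4)^l .\]
The terms with $l\ge2$ are even and have valuation greater than $-m-3$. This proves (a) for $4\mid m$. If $4\nmid m$, use the Leibniz rule, Lemma~\ref{lem:forms}(c), and the bounds $\val(d(c_6)/8)\ge3$ and $\val(2c_6)\ge6$.

If $4\mid m$, then $\val(f_m)=-m$ and (b) is clear. If $4\nmid m$, separating the constant term of $c_6$ gives $f_m=f'+8f''$ with $\val(f')\ge-m$ and $\val(f'')\ge-m-6$. Since $a(m+6)\le a(m)+1$, Lemma~\ref{lem:div}(b) shows that $8f''$ makes no contribution modulo $2$. This proves (b).

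For (c), use the same decomposition. If $m=2$, then $\val(\lambda_nYf')\ge1$. So its polar part is $4$ times a cochain of pole order at most $2$ modulo $2$. If $m=-2$, then $\val(\lambda_nf')\ge5$, so its polar part is divisible by $16$. For the terms involving $f''$, note that $d(\Delta^n)\equiv0$ modulo $(2,v_1^6)$.
\end{proof}

\section{The cohomology of $\So$}\label{sec:S21}

Until Theorem~\ref{thm:S21}, the weight $w$ is even and different from $0$ and $2$, unless stated otherwise.

\subsection{The strategy}

\begin{defn}
A \emph{pair} of order $2^o$ and degree $s$ consists of a class $X\in H^{s-1}(\So,\EE_{2w}/2^o)$ and the class $Y=\partial_oX\in H^s(\So,\EE_{2w})$. Its \emph{reductions} are the images of $X$ and $Y$ modulo $2$. It is \emph{defined over $\Sg$} if $X$ extends to $\Sg$.
\end{defn}

A cochain $F$ in $\QQ_{2w}$ with $dF=2^oF'$ gives a pair of order $2^o$. Its reductions are $\delta F$ and $\delta F'$.

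\begin{lem}\label{lem:pairs}
Suppose given pairs whose reductions are linearly independent. Let $S^s$ be the sum of the modules $\W/2^o$ over the pairs of degree $s$. Let $Z^*$ be the quotient of $H^*(\So,\EE_{2w}/2)$ by the span of the reductions.
\begin{enumerate}
\item[(a)] If $Z^*=0$, then the classes $Y$ define an isomorphism $S^*\cong H^*(\So,\EE_{2w})$.
\item[(b)] Let $\Sigma$ be $\{4,8,\dots\}$ or $\{5,9,\dots\}$. Suppose that $Z^*$ is one-dimensional in degrees $s-1$ and $s$ for $s\in\Sigma$, and is zero otherwise. Suppose that $2S^s=2S^{s+1}=0$ for $s\in\Sigma$. Then $H^s(\So,\EE_{2w})$ is $S^s$ for $s\notin\Sigma$. For $s\in\Sigma$, it is the sum of $S^s$ and a non-zero finite cyclic module.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs define a map from a sum of complexes $\W\xrightarrow{2^o}\W$ to the cochain complex. Its cone is $2$-complete and has mod $2$ cohomology $Z^*$. This proves (a).

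By the ADSS, the cohomology of the cone is torsion in degrees at least $4$. So in case (b) it is non-zero finite cyclic in the degrees $s\in\Sigma$, and zero otherwise. For these $s$, the modules $S^s$ and $S^{s+1}$ inject into the mod $2$ cohomology. They are therefore direct summands of the integral cohomology.
\end{proof}

By Theorem~\ref{thm:Bea}, the $v_1$-power torsion of $E_\infty^{2,0}$ in weight $w$ has a basis of classes $d_1(b_i)/v_1^{3i-w}$. Here $3i>w$, and $d_1b_i$ is non-zero and divisible by $v_1^{3i-w}$. We call $i$ the \emph{index} of this basis element. The same applies to $E_\infty^{3,0}$ and the $\ob_i$.

\begin{lem}\label{lem:index}
Let $p=1$ or $2$, and let $i$ be an index for $E_\infty^{p+1,0}$. Let $F$ be a relative $p$-cocycle in $\QQ_{2w}/2$ with leading term $\chi^pv_2^i/v_1^{3i-w}$. Then $\delta F$ lies in $E_\infty^{p+1,0}$. It is a non-zero multiple of the basis element of index $i$, plus basis elements of smaller index.
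\end{lem}

\begin{proof}
View $F$ as a cocycle in $\EE_*/(2,v_1^{3i-w})$. It is inflated from $P\So$, whose ADSS has $E_1^{1,1}=0$, and it vanishes on $G_{24}/(\pm1)$. So its class is represented by a $d_1$-cycle $f\in E_1^{p,0}$. By Lemma~\ref{lem:K}(b) and Theorem~\ref{thm:low}(a), $f\doteq v_2^i$ modulo $v_1$. Now $f$ lifts to a $C_6$-invariant $\tilde f$ of $\EE_*/2$, and $\delta F$ is represented by $d_1(\tilde f)/v_1^{3i-w}$.
\end{proof}

Put $m=12n-w$. From Theorem~\ref{thm:Bea} we read off the following basis of the torsion in row zero.
\begin{itemize}
\item Column $1$ has the classes $\delta(\Delta^n/v_1^m)$ for admissible $n\ne0$.
\item Column $2$ has the indices $4n-2^{a(m)}$ for admissible $n$ with $m\ge4$. It also has the indices $4n+1$ for $n\ne0$ with $-2\le m\le6\cdot2^{\ord(n)}-4$.
\item Column $3$ has the indices $4n+1-2^{a(m+3)}$ for admissible $n$ with $m\ge4$ and $a(m+3)\le\ord(n)$. If $w=12n+\ow$ with $\ow\in\{0,2\}$, it has one more index, that of $v_1^{\ow}\oD_n$.
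\end{itemize}

\subsection{Row zero}

\begin{prop}\label{prop:row0}
There are pairs, defined over $\Sg$, whose reductions are linearly independent elements of row zero. Those of order greater than $2$ are the ones of order greater than $2$ in the following list:
\begin{itemize}
\item one of order $2^{\ord(w)+2}$ and degree $1$, if $w>0$;
\item one of order $2^{o_n}$ and degree $2$, for each admissible $n\ne0$;
\item one of order $2^{o_n'}$ and degree $3$, for each admissible $n$.
\end{itemize}
The reductions span row zero unless $w=12n+\ow$ with $\ow\in\{0,2\}$. In that case two indices are missing: $4n+1$ in column $2$, and that of $v_1^{\ow}\oD_n$ in column $3$.
\end{prop}

\begin{proof}
If $w>0$, take for $X$ the three classes $f_{-w}$ modulo $2^{\ord(w)+2}$, and $v_1^w\chi$ and $v_1^{w-4}\sigma\chi$ modulo $2$. The corresponding $Y$ reduce to $v_1^{w-4}\sigma$, $v_1^w\chi^2$ and $v_1^{w-4}\sigma\chi^2$. By Theorem~\ref{thm:low}(a), these six classes form a basis of row zero modulo torsion. If $w<0$, row zero is all torsion.

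Let $n$ be admissible with $m\ge4$. Put $a=a(m)$ and $a'=a(m+3)$, so that $a'\in\{a,a+1\}$. Put
\[\ell=\ord(n)+1-a,\qquad\ell'=\ord(n)+1-a',\qquad\mu=\ord(m)+2.\]
Either $\ord(m)=\ord(w)$, or $m=4\cdot2^{\ord(n)}$ and $\ell=1$. In both cases $o_n=\min(\ell,\mu)$. By Lemmas~\ref{lem:div} and \ref{lem:fm}, we have cochains in $\QQ_{2w}$
\[F=\Delta^nf_m,\qquad B=2^a\lambda_nf_m,\qquad C=\Delta^n\sigma_m,\qquad D=2^{a'}\lambda_n\sigma_m .\]
The last three are relative, with leading terms
\[\frac{\chi v_2^{4n-2^a}}{v_1^{m-3\cdot2^a}},\qquad\frac{\chi v_2^{4n+1}}{v_1^{m+3}},\qquad\frac{\chi^2v_2^{4n+1-2^{a'}}}{v_1^{m+3-3\cdot2^{a'}}}.\]
The Leibniz rule gives
\begin{equation}\label{eq:koszul}
dF=2^\ell B+2^\mu C,\qquad dB=-2^{\mu+a-a'}D,\qquad dC=2^{\ell'}D,
\end{equation}
where for $n=0$ we use only the middle equation.

Suppose that $n\ne0$ and $\ell'\ge1$. Then $F$ gives a pair of order $2^{o_n}$. Take a second pair from $C$ if $\ell\le\mu$, and from $B$ if $\ell>\mu$. It has order $2^{o_n'}$. The four reductions span the same space as $\delta F$, $\delta B$, $\delta C$ and $\delta D$.

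If $\ell'=0$, then $o_n=1$ and $o_n'=0$. We take only the pair given by $F$, with reductions $\delta F$ and $\delta B$. If $n=0$, we take only the pair given by $B$, of order $2^{o_0'}$.

Finally, let $m=2$ and $n\ne0$. By Lemma~\ref{lem:fm}(c), $d(\Delta^nf_2)$ is $8$ times a relative cocycle with leading term $\chi v_2^{4n+1}/v_1^5$. This gives a pair of order $8$.

Comparing with the list of indices and applying Lemma~\ref{lem:index} finishes the proof.
\end{proof}

\begin{prop}\label{prop:en}
Let $w=12n\ne0$ and $r=\ord(n)$. There is a pair of order $2^{r+4}$ and degree $3$ whose reductions complete those of Proposition~\ref{prop:row0} to a basis of row zero. Call its integral class $\tilde e_n$. There is a class $\hat e_n\in H^3(\Sg,\EE_{24n})$, killed by $2^{r+3}$, which restricts to $2\tilde e_n$. The reduction of $\hat e_n$ modulo $2$ is killed by $v_1^2$ and by $\nu$.
\end{prop}

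\begin{proof}
The integer $n^+=n+2^r$ is admissible, with $m=12\cdot2^r$, $a=r+1$, $a'=r+2$ and $\mu=r+4$. Let $B$ and $D$ be its cochains, and put $\Xi=\Delta^n\sigma_0+B$. By \eqref{eq:koszul},
\[d\Xi=2^{r+2}\Psi,\qquad\Psi=\tfrac12\lambda_n\sigma_0-2D .\]
By Lemmas~\ref{lem:forms}(a), \ref{lem:div}(a) and \ref{lem:fm}(a), the cochain $\frac12\lambda_n\sigma_0$ has valuation at least $-\frac32$. Its only polar term of that valuation is $2\chi^2v_2^{4n+1}/v_1^3$. So its polar part is integral, with pole order at most $1$, $3$ and $4$ modulo $2$, $4$ and $8$ respectively. The leading term of $D$ is $\chi^2v_2^{4n+1}/v_1^3$. Hence $\Psi$ is a relative cocycle in $\QQ_{2w}$, of pole order at most $1$ modulo $2$ and at most $2$ modulo $4$.

Write $\Psi\equiv\psi/v_1$ modulo $2$. Since $\psi$ vanishes on $G_{24}$, Lemma~\ref{lem:K}(a) and \eqref{eq:zeta} show that its class is a multiple of $\zeta\eta v_2^{4n}$. Since $v_1^2\Psi$ is a cocycle modulo $(4,v_1^2)$, we have $\beta(v_1\psi)=0$. Hence $\eta\psi=0$ in $H^3(\Sg,\KK_*)$. But $\zeta\eta^2\ne0$, so $\psi$ is a coboundary.

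Thus $\Psi=d\phi+2\Psi'$, with $\phi$ of pole order at most $1$. We may take $\phi$ to be relative. Indeed, its restriction to $G_{24}$ is a cocycle modulo $2$, which extends to $\Sg$ and can be subtracted. A $1$-cochain which vanishes on $G_{24}$ and has a relative coboundary is relative, and we lift its coefficients by Teichm\"uller representatives.

Modulo $2$, the relative cocycle $\Psi'$ has pole order at most $2$. So it takes values in $M=\EE_{24n+4}/(2,v_1^2)$. This module has no $C_3$-invariants, so the ADSS gives $H^s(\So,M)\cong H^s(G_{24},M)$ for $s\le2$. As before, on $\So$ we can write $\Psi'=d\phi'+2\Psi''$, with $\phi'$ relative and of pole order at most $2$.

The cochain $\Xi-2^{r+2}\phi-2^{r+3}\phi'$ has coboundary $2^{r+4}\Psi''$, and it gives our pair. Modulo $2$ it is $\Delta^n\sigma_0+B$. The first term has index $4n+1$, and $\delta B$ is in the span of the earlier reductions.

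Modulo $8$, the cochains $\frac12\lambda_n\sigma_0$, $d\phi$ and $d\phi'$ have pole order at most $5$. Applying Lemma~\ref{lem:div}(c) to $D$, we find that $\Psi''$ has leading term
\[\chi^2v_2^{4n^++1-2^{r+1}}/v_1^{6\cdot2^r+3}.\]
This has the index of $\oD_n$, which proves the first claim.

Let $\hat e_n$ be the integral class of the pair on $\Sg$ given by $\Xi-2^{r+2}\phi$, which has order $2^{r+3}$. It restricts to $2\tilde e_n$, and its reduction is $\delta\Psi'$. By \eqref{eq:zeta}, the class of $\Psi'$ modulo $2$ lies in $\zeta H^1(\So,M)$. By Lemma~\ref{lem:K}(a), $H^1(\So,M)$ is spanned by $\nu\Delta^n$ and $v_1\eta\Delta^n$. So $\delta\Psi'$ is a multiple of $\delta(\Delta^n/v_1^2)=v_1\delta(\Delta^n/v_1^3)$, which is killed by $v_1^2$ and $\nu$.
\end{proof}

\subsection{The $k$-periodic classes}
For every $n\in\Z$, define mod $2$ classes on $\Sg$ by
\[\theta_n=\eta^2\delta(\Delta^n/v_1^2),\qquad\xi_n=x_0^2x_{n-1}.\]
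Both have degree $3$ and weight $12n$, and $v_1^2\theta_n=0$. On $\So$, the class $\theta_n$ is detected by $h^2d_1(\Delta^n)$. If $n\ne0$, the proof of Corollary~\ref{cor:dim} shows that the classes
\begin{equation}\label{eq:theta}
k^i\theta_n,\quad k^iv_1\theta_n,\quad k^i\eta\theta_n,\quad k^iv_1\eta\theta_n\qquad(i\ge0)
\end{equation}
are detected by non-zero elements of column $1$.

\begin{lem}\label{lem:gamma}
\begin{enumerate}
\item[(a)] There is a class $\gamma_n\in H^4(\Sg,\EE_{24n})$ with $2\gamma_n=\partial\xi_n$. Its restriction to $G_{24}$ is $2k\Delta^n$ up to a unit.
\item[(b)] There is a class $z_n\in H^5(\Sg,\EE_{24n+4})$ with $2z_n=\nu\gamma_n$.
\item[(c)] On $\So$ we have $\nu\xi_n\doteq v_1\eta\theta_n$ and $\eta^2\theta_n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:K}(a), $x_0\doteq\eta v_2$ modulo $v_1$. In $\EE_*/(2,v_1^2)$, the class $\beta(v_2^{-2})$ is $v_1$ times a class of $H^1(\Sg,\KK_{-14})$, that is, times a multiple of $\nu v_2^{-3}$. Since $\eta\nu=0$, we get
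\[\beta(x_0^2v_2^{-2})=x_0^2\beta(v_2^{-2})=0 .\]
So $x_0^2v_2^{-2}$ lifts to a cochain $\Lambda$ in $\EE_4$ with $d\Lambda\in(4,v_1^2)$.

Modulo $8$ we have $f_2\doteq v_1^{-2}(1+4/j_0)$ and $df_2=0$. By Lemma~\ref{lem:fm}(c),
\[d(\Delta^n\Lambda f_2)\equiv4\Delta^nc/v_1^3\mod8\]
in $\QQ_{24n}$. Here $c$ is a $3$-cocycle in $\EE_6/(2,v_1^3)$ which does not depend on $n$. We obtain a pair of order $4$ over $\Sg$. Its reductions are $\xi_n$ and $\bar\gamma_n=\delta(\Delta^nc/v_1^3)$. Let $\gamma_n$ be its integral class.

The group $H^4(G_{24},\EE_*/2)$ has no $v_1$-torsion, so the restriction of $\gamma_n$ to $G_{24}$ is divisible by $2$. Twice this restriction is $\partial(x^3\Delta^{n-1})=4k\Delta^n$ up to a unit. This proves (a).

(b) We first show that $\bar\gamma_0=0$. This class is killed by $v_1^3$, and $H^4(\So,\EE_0/2)$ has no $v_1$-torsion. So $\bar\gamma_0=\zeta Y$ with $Y\in H^3(\So,\EE_0/2)$. By Theorem~\ref{thm:low}(b), multiplication by $\zeta$ is injective in weights $0$ and $3$. Hence $v_1^3Y=0$ and $\partial Y=0$. But a non-zero torsion class in this bidegree restricts to a multiple of $x^3\Delta^{-1}$ on $G_{24}$, where its image under $\partial$ is non-zero. So $Y=0$.

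It follows that $c$ lifts to $\tilde c\in H^3(\Sg,\EE_6/2)$. For every $n$ we then have
\[\bar\gamma_n=\tilde c\,\delta(\Delta^n/v_1^3)=v_1\tilde c\,\delta(\Delta^n/v_1^4).\]
This is killed by $\nu$, so $\nu\gamma_n$ is divisible by $2$.

(c) Since $\nu x_0\equiv0$ modulo $v_1$, we have $\nu x_0=v_1Y$ for some $Y$. On $G_{24}$ we must have $Y\doteq\eta x$. So $Y\doteq\eta^2v_2$ modulo $v_1$ on $\So$, by Lemma~\ref{lem:K}(a). Therefore
\[\nu\xi_n=\delta(Yx_0v_2^{4n-2}/v_1)\doteq\delta(\eta^3v_2^{4n}/v_1)=v_1\eta\theta_n .\]
Both $\theta_n$ and $\xi_n$ lift modulo $4$. Applying $\beta$ gives $\eta^2\theta_n=0$.
\end{proof}

\subsection{Statement of the result}

\begin{thm}\label{thm:S21}
Let $w\ne0,1,2$. The $\W$-module $H^s(\So,\EE_{2w})$ is finite, and its number of cyclic summands is the coefficient of $\tau^s$ in $\tau\mathcal P_w/(1+\tau)$. For odd $w$ it is killed by $2$. For even $w=12n+\ow$, the summands not killed by $2$ are those given by Proposition~\ref{prop:row0}, together with the following, for $i\ge0$:
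\[
\begin{array}{c|l|l|l}
\ow&\text{summand}&\text{degree}&\text{generator}\\ \hline
0&\W/2^{\ord(w)+2}&3&\tilde e_n\\
&\W/4&4i+4&k^i\gamma_n\\
&\W/8&4i+7&\Gy(k^{i+1}\oD_n)\\ \hline
2&\W/4&4i+4&\Gy(k^i\nu\oD_n)\\
&\W/8&4i+5&k^iz_n
\end{array}
\]
\end{thm}

\begin{proof}
The modules are finitely generated because their mod $2$ versions are finite. If $w$ is odd, the central element $-1$ acts by $-1$, so they are killed by $2$. Once finiteness is known, the number of summands follows from Corollary~\ref{cor:dim}. So let $w$ be even.

The Bockstein $\beta$ induces maps $E_\infty^{p,q}\to E_\infty^{p,q+1}$. The two copies of $\mathcal T$ form a subcomplex, which is acyclic if $\ow\ne0,2$. On the quotient, $\beta$ is multiplication by $h$ from each odd row to the next row. By the proof of Corollary~\ref{cor:dim}, this is bijective unless $\ow\in\{0,2\}$ and the odd row is $q\equiv3$ modulo $4$. In that case the kernel and cokernel are one-dimensional.

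So we can choose pairs of order $2$ whose reductions are detected by a basis of the rows $q>0$, apart from the following classes, with $i\ge0$:
\[
\begin{array}{c|llll}
\ow&\text{column }0&\text{column }1&\multicolumn{2}{l}{\text{column }3}\\ \hline
0&k^ix^3\Delta^{n-1}&k^ih^3d_1(\Delta^n)&k^ix^3\oD_{n-1},&k^{i+1}\oD_n\\
2&k^i\nu\Delta^n&k^ih^3d_1(v_1^2\Delta^n)&k^i\nu\oD_n,&k^{i+1}v_1^2\oD_n
\end{array}
\]
If $\ow\ne0,2$, we are done by Proposition~\ref{prop:row0} and Lemma~\ref{lem:pairs}(a).

\emph{The case $\ow=0$.} Propositions~\ref{prop:row0} and \ref{prop:en} account for row zero. Applying $\Gy$ to the summand $\W/8\{k^{i+1}\oD_n\}$ gives a pair of order $8$, which accounts for the classes in column $3$. By Lemma~\ref{lem:pairs}(b), there remains one cyclic summand in each degree $4i+4$, with a complement killed by $2$.

The class $k^i\gamma_n$ has order $4$, and its double restricts to $4k^{i+1}\Delta^n$ up to a unit. So the summand has order at least $4$. If its order were larger, its generator would restrict to an element of order $8$ on $G_{24}$. The reduction of such an element is $k^{i+1}\Delta^n$ times a unit of $\F_4[\![j]\!]$. This is not a $d_1$-cycle, since $n\ne0$. So the summand is $\W/4$.

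\emph{The case $\ow=2$.} The polar part of $f_{-2}=c_6/c_4$ is $4v_2/v_1$ modulo $8$. By Lemma~\ref{lem:fm}(c),
\[d(\tfrac14\Delta^nf_{-2})\equiv2\Delta^n\sigma_{-2}\mod4\]
in $\QQ_{2w}$. This gives a pair of order $2$ whose reductions are $\nu_n$ and a class of index $4n+1$. The classes $\Gy(k^iv_1^2\oD_n)$ modulo $4$ give pairs of order $4$. They account for column $3$, including the class missing from row zero. By Lemma~\ref{lem:pairs}(b), there remains one cyclic summand in each degree $4i+5$, with a complement killed by $2$.

By Lemma~\ref{lem:gamma}, $8z_n=0$ and
\begin{equation}\label{eq:4z}
4k^iz_n=\partial(k^i\nu\xi_n)\doteq\partial(k^iv_1\eta\theta_n).
\end{equation}
The class $k^iv_1\eta\theta_n$ is detected by the unused class in column $1$. It is therefore not in the span of the reductions of our pairs. By Lemma~\ref{lem:pairs}(b), it is not the reduction of an integral class. So $k^iz_n$ has order $8$. It restricts to a generator of $H^{4i+5}(G_{24},\EE_{2w})\cong\W/4$. Hence it is not the sum of a multiple of $2$ and an element of order $2$, and it generates the remaining summand.
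\end{proof}

\section{The $\Z_2$-action and the cohomology of $\Sg$}\label{sec:action}

\subsection{A relation on $\Sg$}
Let $b\in H^1(\Sg,\EE_6/2)$ be the class of $\sigma/v_1$. By Lemma~\ref{lem:forms}, $b\equiv\chi v_2$ modulo $v_1$. The relation $\sigma\chi^2\doteq v_1^4e$ on $\So$ acquires an extra term on $\Sg$. That term is the source of the non-trivial action.

\begin{lem}\label{lem:amalgam}
The class $e\in H^3(\So,\F_4)$ has non-zero pullback to the amalgam $\Gamma_0=G_{24}*_{C_6}G_{24}'$.
\end{lem}

\begin{proof}
Let $A$ and $A'$ be the images of $G_{24}$ and $G_{24}'$ in $P\So$. The class $e$ is inflated from $e'=\Gy(1)\in H^3(P\So,\F_4)$, which restricts to zero on $A$. We claim that $e'$ is non-zero on $A'$.

The ADSS for $P\So$ has no classes with $q>0$ in its middle columns. Restriction to $A'$ is surjective, by the retraction. So in degrees at least $3$, the kernel of restriction to $A$ consists of multiples of $e'$. If $e'$ vanished on $A'$, then every such class vanishing on $A$ would vanish on $A'$.

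The normalizer of $Q_8$ in $\Sg$ is $(1+4\Z_2)\times G_{24}$ \cite[\S2.4]{Bea15}, on which $\zeta$ is even. So the Klein four-subgroups of $A$ and $A'$ are not conjugate in $P\So$. By compactness, they embed as non-conjugate subgroups of some finite quotient. By Quillen \cite[Proposition 11.2]{Qui}, there is a class that vanishes on the first and is non-nilpotent on the second. A power of it vanishes on $A$ and not on $A'$. This proves the claim.

Now $H^3(A*_{C_3}A',\F_4)=H^3(A,\F_4)\oplus H^3(A',\F_4)$ and $H^1(A*_{C_3}A',\F_4)=0$. So the kernel of inflation to $\Gamma_0$ in degree $3$ is spanned by the transgression of $h^2$. The two components of this transgression are exchanged by conjugation by $\pi$. Since exactly one component of $e'$ vanishes, $e'$ is not in the kernel.
\end{proof}

\begin{prop}\label{prop:relation}
In $H^3(\Sg,\EE_6/2)$ we have
\[b\chi^2=\varepsilon_0v_1^3e+\zeta(\varepsilon_1v_1\eta^2+\varepsilon_2v_1^3\chi^2),\]
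with $\varepsilon_i\in\F_4$ and $\varepsilon_0\varepsilon_1\ne0$.
\end{prop}

\begin{proof}
There is no $v_1$-torsion in $H^*(\So,\EE_6/2)$. So Theorem~\ref{thm:low}(a) gives $b\chi^2=\varepsilon_0v_1^3e+\zeta Y$ with $\varepsilon_0\ne0$ and $Y\in H^2(\So,\EE_6/2)$. Multiply by $v_1$ and apply $\beta$. Since $\sigma\chi^2$ and $v_1^4e$ lift modulo $4$, we get $\zeta\beta(v_1Y)=0$. By Theorem~\ref{thm:low}(b), $\beta(v_1Y)=0$.

By Theorem~\ref{thm:low}(d), the kernel of $\beta$ on $H^2(\So,\EE_8/2)$ has dimension $3$. It is therefore spanned by $\nu^2$, $v_1^2\eta^2$ and $v_1^4\chi^2$. As $\nu^2$ is not divisible by $v_1$, the relation has the stated form.

To see that $\varepsilon_1\ne0$, let $\Gamma$ be the HNN extension of $G_{24}$ whose stable letter centralizes $C_6$. Map it to $\Sg$ by sending the stable letter to $\pi$. There is an exact sequence
\[H^2(G_{24},M)\xrightarrow{P\circ\mathrm{res}}H^2(C_6,M)\xrightarrow{\partial_\Gamma}H^3(\Gamma,M)\to H^3(G_{24},M).\]
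Multiplication by $\zeta$ on $H^2(\Gamma,M)$ is $\partial_\Gamma\circ\mathrm{res}$, up to sign. The class $\chi$ on $\Gamma$ is pulled back from $\Z$, so $\chi^2=0$ there.

With $M=\F_4$, the class $e$ pulls back to $\varepsilon\,\partial_\Gamma(h^2)$ for some $\varepsilon\in\F_4$. The map $\Gamma_0\to\Sg$ factors through $\Gamma$, so $\varepsilon\ne0$ by Lemma~\ref{lem:amalgam}. With $M=\EE_6/2$, our relation pulls back to
\[0=(\varepsilon_0\varepsilon+\varepsilon_1)\,\partial_\Gamma(v_1^3h^2).\]
We have $H^2(G_{24},M)=\F_4[\![j]\!]v_1\eta^2$, and $P\circ\mathrm{res}$ maps this into the multiples of $jv_1^3h^2$. Hence $\partial_\Gamma(v_1^3h^2)\ne0$, and $\varepsilon_1=\varepsilon_0\varepsilon\neq0$.
\end{proof}

\subsection{The action modulo $2$}
Let $H=H^*(\So,\EE_*/2)$, and let $H^\pi=\ker P$ be the subring of classes which extend to $\Sg$.

\begin{thm}\label{thm:action}
The image of $P$ on $H$ has a basis consisting of the classes \eqref{eq:theta} with $n\ne0$. Moreover, $P\Gy(\oD_n)\doteq\theta_n$.
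\end{thm}

\begin{proof}
We go through the $\F_4[v_1,k]$-module generators of $E_\infty$. With the exception of the classes $\eta^q\oD_n$, we show that each one detects an element of $H^\pi$, modulo $v_1E_\infty$. Put
\[J=\{0\}\cup\{2^a(1+4l)\mid a\ge1,\ l\in\Z\}.\]

\emph{Column $0$ and the torsion $\mathcal T$ in column $3$.} The generators in column $0$ detect products of $\eta$, $\nu_n$, $x_n$ and $y_n$. The generators of $\mathcal T$ in column $3$ detect $e$ times such products.

\emph{Column $1$.} The generators are $h^qb_i$, with $0\le q\le3$ and $i\in J\cup\{1\}$. For $i=0,1$ we use Theorem~\ref{thm:low}(b). Otherwise $i=4n-2^{r+1}$ with $r=\ord(n)$, and we put
\[\chi_i=\delta(\Delta^n/v_1^{6\cdot2^r})\in H^1(\Sg,\EE_{6i}/2).\]
Put also $\chi_0=\chi$. By Lemma~\ref{lem:forms}(a),
\begin{equation}\label{eq:chii}
\chi_i\equiv\chi v_2^i\mod v_1,\qquad\text{and}\qquad\chi_i\equiv\chi v_2^i\mod v_1^4\quad\text{if }4\mid i .
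\end{equation}
So $b_i$ detects $\chi_i$, modulo $v_1$.

Since $\sigma=v_1b$ is an integral class, $\eta b=v_1\beta b$. Thus $\eta\chi\equiv0$ modulo $v_1$ on $\Sg$, and $\eta\chi_i=v_1\chi_i'$ for a class $\chi_i'$ on $\Sg$. The restriction of $\chi_i'$ to $G_{24}$ is killed by $v_1$. It vanishes if $4\mid i$, and otherwise we remove it by subtracting a multiple of some $\nu x_l$. The kernel of $v_1$ on $E_\infty^{1,q}$ is divisible by $v_1$. So, modulo $v_1$, the classes $hb_i$ and $h^2b_i$ detect $\chi_i'$ and $\beta\chi_i'$.

We claim that $\eta\beta\chi_i'$ is divisible by $v_1$ on $\Sg$. The quotient is then detected by $h^3b_i$ modulo $v_1$, because $H^4(G_{24},\EE_*/2)$ has no $v_1$-torsion. By Lemma~\ref{lem:K}(a) and \eqref{eq:zeta}, it suffices to prove the claim on $\So$.

If $4\nmid i$, the weight $3i+1$ is $7$ modulo $12$. There are no generators of $E_\infty$ in such a weight, so the claim holds.

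If $4\mid i$, then \eqref{eq:chii} shows that $\chi_i'-v_2^i\chi_0'$, taken modulo $v_1^3$, maps to zero under multiplication by $v_1$ into $\EE_*/(2,v_1^4)$. So it is the boundary of a multiple of $\eta v_2^i\in H^1(\So,\KK_*)$. That class lifts modulo $v_1^4$, so $\chi_i'\equiv v_2^i\chi_0'$ modulo $v_1^3$. Hence $\beta\chi_i'\equiv v_2^i\beta\chi_0'$ modulo $v_1^2$, and we may assume that $i=0$.

By Lemma~\ref{lem:K}(a), $\eta\chi_0'\equiv0$ and $\eta\beta\chi_0'\equiv\varepsilon\eta e$ modulo $v_1$, for some $\varepsilon\in\F_4$. Multiplying by $\eta^2$ and using Lemma~\ref{lem:K}(b) and (c), we get $\xi\chi_0'=0$ and $\xi\beta\chi_0'=\varepsilon\xi e$. As $\beta\xi=0$ and $\xi e\ne0$, this forces $\varepsilon=0$. The claim is proved.

\emph{Column $2$.} The generators are $h^q\ob_i$, with $i$ even or $i\in1+J$. Each such $i$ is $i'+i''$ with $i'\in J\cup\{1\}$ and $i''\in J$, since
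\begin{equation}\label{eq:sum}
2^a(3+4l)=2^a(1+4l)+2^{a+1}.
\end{equation}
Multiply the class just found for $h^qb_{i'}$ by $\chi_{i''}$. The product has filtration at least $2$, because $\chi_{i''}$ vanishes on $C_6$. In weight $0$, Theorem~\ref{thm:low}(a) shows that $\chi$ times any class detected by $h^qb_0$ is detected by $h^q\ob_0$. By Lemma~\ref{lem:K}(b), our product is detected by $h^q\ob_i$ modulo $v_1$.

\emph{The classes $\oD_n$.} By \eqref{eq:sum}, we can write $4n=i'+i''$ with $i',i''\in J\cap4\Z$. Put $Y=b\chi_{i'}\chi_{i''}$. By \eqref{eq:chii}, $Y\equiv v_2^{4n}b\chi^2$ modulo $v_1^4$ on $\Sg$.

The cochain complex of $\Sg$ is equivalent to the fiber of $P$ on that of $\So$. So $Y$ is represented by cochains $(Y_0,Y_1)$ on $\So$, with $dY_0=0$ and $dY_1=PY_0$. By Proposition~\ref{prop:relation}, we may choose them so that
\[Y_0\equiv\varepsilon_0v_1^3v_2^{4n}e\mod v_1^4,\qquad Y_1\equiv\varepsilon_1v_1\eta^2v_2^{4n}\mod v_1^3 .\]
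Then $e_n=Y_0/v_1^3$ is a cocycle on $\So$, with
\[e_n\doteq v_2^{4n}e\mod v_1,\qquad Pe_n=dY_1/v_1^3=\varepsilon_1\theta_n .\]
In particular, $e_n\doteq\Gy(\oD_n)$ modulo $v_1H$.

In each bidegree, $v_1^lH=0$ for large $l$. We conclude that $H$ is the sum of $H^\pi$ and the $\F_4[v_1,\eta,k]$-module generated by the $e_n$. So $PH$ is generated by the $\theta_n$. We have $\theta_0=0$ and $v_1^2\theta_n=\eta^2\theta_n=0$, by Lemma~\ref{lem:gamma}(c). This gives the first statement. In particular, $P=0$ in weight $12n-1$, which gives the second.
\end{proof}

\subsection{Extensions from invariants to coinvariants}

\begin{thm}\label{thm:S2}
Theorems~\ref{thm:main} and \ref{thm:split} hold with $\GG_2$, $\GG_2^1$ and $\Z/2^o$ replaced by $\Sg$, $\So$ and $\W/2^o$.
\end{thm}

\begin{proof}
The weights $0,1,2$ in Theorem~\ref{thm:split} are covered by Theorem~\ref{thm:low}(b). So let $w=12n+\ow\neq0,1,2$. The groups are finite by Theorem~\ref{thm:S21} and \eqref{eq:zeta}.

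By Theorem~\ref{thm:action}, the Poincar\'e series of $PH$ in weight $w$ is $R_w/(1-\tau^4)$. By \eqref{eq:zeta}, the Poincar\'e series of $H^*(\Sg,\EE_{2w}/2)$ is
\[(1+\tau)\Big(\mathcal P_w-\frac{R_w}{1-\tau^4}\Big).\]
Multiplying by $\tau/(1+\tau)$ gives the number of cyclic summands stated in Theorem~\ref{thm:main}. For odd $w$ the groups are killed by $2$, so this determines them. For $\ow=1$, the action is non-trivial on the integral class $\eta\Gy(\oD_n)$.

Say that a class on $\So$ \emph{lifts} if it extends to a class of the same order on $\Sg$. The integral sequence \eqref{eq:zeta} splits if the invariants are a sum of cyclic modules whose generators lift. The generators from Proposition~\ref{prop:row0} lift, and so do $k^i\gamma_n$ and $k^iz_n$. So does every class $\partial X$ with $X\in H^\pi$.

\emph{The case $\ow\ne0,1,2$.} Here $P=0$ modulo $2$, so all the generators lift. The action is trivial and \eqref{eq:zeta} splits.

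\emph{The case $\ow=0$.} Modulo $2$, $P$ has rank one in the degrees $4i+3$ and is zero in the other degrees. In degree $4i+3$, the integral class $\Gy(k^i\oD_n)$ reduces to an element outside $H^\pi$. So every integral class of order $2$ is $\partial X$ with $X\in H^\pi$, and lifts.

The remaining generators are $g_0=\tilde e_n$ and $g_i=\Gy(k^i\oD_n)$ for $i\ge1$. None of them reduces to an element of $H^\pi$. For $g_0$, this is because $E_\infty^{3,0}$ contains $\Gy(\oD_n)$ and is spanned by the reduction of $g_0$ and elements of $H^\pi$.

On the other hand, $2g_i$ lifts. For $i=0$ we use $\hat e_n$. For $i\ge1$ we use $k^{i-1}\gamma_ne$, whose restriction is $2g_i$ up to a unit, by Lemma~\ref{lem:gamma}(a).

Thus $Pg_i$ has order $2$ and is not divisible by $2$, so it spans a direct summand. In degree $4i+3$, passing to the invariants replaces $g_i$ by $2g_i$. Passing to the coinvariants removes one summand $\W/2$. The sequence \eqref{eq:zeta} splits, and we obtain the stated table.

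\emph{The case $\ow=2$.} Modulo $2$, $P$ has rank one in the degrees $4i+4$, with image spanned by $k^iv_1\eta\theta_n$. It is zero in the other degrees.

We first lift the summands $\W/4$. By Proposition~\ref{prop:en}, $\nu\hat e_n$ vanishes modulo $2$, so $\nu\hat e_n=2z_n'$ for a class $z_n'$ on $\Sg$. Also $2\nu\hat e_n=\partial(v_1^2\hat e_n)=0$, so $4z_n'=0$. Modulo $2$, we have $\tilde e_n=\Gy(f)$ for some $f\in H^0(G_{24}',\EE_{24n}/2)$. This $f$ is not divisible by $v_1$, since the reduction of $\tilde e_n$ is not in $H^\pi$. So on $\So$ we have
\[2k^iz_n'=2k^i\nu\tilde e_n\doteq2\Gy(k^i\nu\oD_n)\ne0 .\]
Hence $k^iz_n'$ may be taken as the generator of the summand $\W/4$ in degree $4i+4$. It follows that all generators outside the degrees $4i+5$ lift.

In degree $4i+5$, write the group as $\W/8\{k^iz_n\}\oplus L$ with $2L=0$. For $X$ in degree $4i+4$, \eqref{eq:4z} shows that $P\partial X=\partial PX$ is a multiple of $4k^iz_n$. It is non-zero exactly when $X\notin H^\pi$. So $P$ has rank one on $L$, and the elements of its kernel lift. Passing to the invariants removes one summand $\W/2$. Passing to the coinvariants replaces $\W/8$ by $\W/4$. Again \eqref{eq:zeta} splits, and we obtain the stated table.
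\end{proof}

\section{Galois fixed points and the cohomology of $\GG_2$}\label{sec:gal}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:split}]
By \cite[\S1]{BG}, restriction induces isomorphisms
\[\W\otimes_{\Z_2}H^*(\GG_2,\EE_t)\cong H^*(\Sg,\EE_t),\qquad\W\otimes_{\Z_2}H^*(\GG_2^1,\EE_t)\cong H^*(\So,\EE_t).\]
The second is equivariant for $\Sg/\So\cong\GG_2/\GG_2^1$. A finitely generated $\Z_2$-module is determined by its base change to $\W$. So both theorems follow from Theorem~\ref{thm:S2}.
\end{proof}

In the same way, Theorem~\ref{thm:S21} gives the groups $H^s(\GG_2^1,\EE_{2w})$ for all $w\ne0,1,2$, after replacing $\W$ by $\Z_2$.

\end{document}
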